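# Locally non-discrete groups of circle diffeomorphisms are differentiably rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-abelian, locally $C^1$-non-discrete group of analytic circle diffeomorphisms without finite orbit. We prove that every homeomorphism conjugating $G$ to a group of $C^r$ diffeomorphisms, $r>1$, is a $C^r$ diffeomorphism. Nothing else is assumed about the second group. This settles a problem left open by Eskif and Rebelo. The theorem extends to non-analytic groups and to semi-conjugacies. The conjugacy is still $C^1$ if the second group only has Dini-continuous derivatives, and this fails for the modulus of continuity $1/\log(1/t)$.

## 1. Introduction

We write $\mathrm{Diff}^r$ for the group of orientation-preserving $C^r$ diffeomorphisms of $S^1=\mathbb R/\mathbb Z$. Throughout, $r\in(1,\infty]\cup\{\omega\}$, and $r$ need not be an integer. The group $\mathrm{Diff}^{1+}$ consists of the elements of $\mathrm{Diff}^1$ with Hölder derivative.

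A *Dini modulus* is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\sum_n\omega(2^{-n})<\infty$. We write $\mathrm{Diff}^{1+\mathrm{Dini}}$ for the elements of $\mathrm{Diff}^1$ whose derivative has such a modulus of continuity.

A group $G\subset\mathrm{Diff}^1$ is

- *minimal* if all its orbits are dense;
- *expanding* if for each $x$ there is $g\in G$ with $g'(x)>1$;
- *locally $C^k$-non-discrete* if some sequence in $G\setminus\{\mathrm{id}\}$ converges to the identity in the $C^k$ topology on some interval $I$.

### Previous results

Rebelo [R] proved that topological conjugacies are analytic for suitable analytic groups whose generators, on both sides, are close to the identity. To my knowledge, the strongest global results are those of Eskif and Rebelo [ER]. They consider finitely generated, non-abelian, topologically conjugate groups $G_1,G_2\subset\mathrm{Diff}^\omega$, with $G_1$ locally $C^2$-non-discrete. In the absence of finite orbits, they show that the conjugacy is analytic under any one of the following additional hypotheses:

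- $G_2$ is also locally $C^2$-non-discrete (their Theorem A);
- the groups are Gromov hyperbolic (their Theorem B);
- $G_2$ is expanding (their Theorem 5.1).

They leave open whether $G_1$ can be topologically conjugate to a locally discrete group. They also raise the problem of weakening analyticity.

### New results

**Theorem A.** *Let $G\subset\mathrm{Diff}^\omega$ be non-abelian, without finite orbit, and locally $C^1$-non-discrete. If $h$ is a homeomorphism with $h^{-1}Gh\subset\mathrm{Diff}^r$, then $h$ is a $C^r$ diffeomorphism.*

For $r=\omega$, this removes all three additional hypotheses. It also removes finite generation and replaces $C^2$-non-discreteness by $C^1$-non-discreteness. It is a special case of our main theorem.

**Theorem B.** *Let $G\subset\mathrm{Diff}^{1+}$ be minimal and satisfy one of the following conditions.*

- **(H1)** *$G$ is expanding and locally $C^0$-non-discrete.*
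- **(H2)** *$G$ is non-abelian, and there are $g_k\in G$ converging to the identity in the $C^1$ topology on an interval $I$, each having at most countably many fixed points in $I$.*

*Let $\pi:S^1\to S^1$ be continuous, monotone and of degree one. Suppose that for every $g\in G$ there is $\tilde g\in\mathrm{Diff}^{1+\mathrm{Dini}}$ with $\pi\circ\tilde g=g\circ\pi$. Then $\pi$ is a $C^1$ diffeomorphism. If all the maps $g$ and $\tilde g$ are $C^r$, then $\pi$ is a $C^r$ diffeomorphism.*

The map $\pi$ is not assumed injective, so Theorem B includes a Denjoy-type theorem for these groups.

**Corollary C.** *Let $\Gamma$ be any group and let $\sigma_1,\sigma_2:\Gamma\to\mathrm{Diff}^r$ have the same integral bounded Euler class. If $\sigma_1(\Gamma)$ is minimal and satisfies (H1) or (H2), then $\sigma_1$ and $\sigma_2$ are $C^r$-conjugate. In particular, if $r\ge2$, their Godbillon–Vey classes coincide.*

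Theorem B allows the derivatives $\tilde g'$ to have modulus of continuity $C(\log 1/t)^{-1-\varepsilon}$ for any $\varepsilon>0$. The exponent is sharp.

**Theorem D.** *There is a homeomorphism $\pi$ of $\mathbb{RP}^1$, not Lipschitz on any interval, such that for every $g\in\mathrm{PSL}_2(\mathbb Q)$ the map $\pi^{-1}g\pi$ is a $C^1$ diffeomorphism whose derivative has modulus of continuity $O(1/\log(1/t))$.*

### On the hypotheses

Finite orbits must be excluded from Theorem A, although the statement in [ER] does not exclude them. Let $G=\langle x\mapsto2x,\ x\mapsto x+1\rangle$ act on $\mathbb R\cup\{\infty\}$, and let $h(x)=x^3+x$. In the analytic coordinate $z=h(x)^{-1/3}$ at $\infty$, the conjugate of $x\mapsto ax+b$ is $z\mapsto z(a+bz^3)^{-1/3}$. So $G$ and $h^{-1}Gh$ are both analytic and locally $C^\infty$-non-discrete, while $h$ has a critical point at $\infty$. This is a ramified lift in the sense of [BW]. With a finite orbit the problem reduces to groups of germs, for which see Nakai [N].

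Ghys and Sergiescu [GS] constructed a minimal $C^\infty$ action of Thompson's group $T$, and a semi-conjugate $C^\infty$ action that is not minimal. Some non-trivial elements act as the identity on an interval. So neither expansion in (H1) nor the fixed-point condition in (H2) can be deleted.

I do not know whether local $C^0$-non-discreteness alone suffices in Theorem A.

### Method

We use Sullivan's expansion strategy [SS] and the renormalisation of elements close to the identity, as in [N, R]. Estimate (4) below is an integrated form of [ER, Lemma 5.4]. Lemma 4.1 adapts Deroin's comparison of lines of expansion in locally discrete groups [D].

Two steps are new. First, the expansions of $G$ have controlled distortion for the second action at Lebesgue-most points, whether or not that action is expanding. Second, suppose that no sequence tends to the identity in both actions at once. Then every sufficiently long word that is $C^1$-close to the identity in the first action can be shortened, which forces $G$ to be locally discrete.

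## 2. Dini measures

In §§2–5, **$G\subset\mathrm{Diff}^{1+}$ is minimal and expanding.** Intervals are non-empty open arcs, and $|A|$ is the Lebesgue measure of $A$. For $\rho\le1/4$, $B(x,\rho)$ is the interval of radius $\rho$ about $x$. We put $B^x_n=B(x,2^{-n})$.

For a Borel probability measure $m$ on $S^1$, put $\ell=\mathrm{Leb}+m$, and let $\operatorname{osc}_W$ denote the $m$-essential oscillation on $W$. Call $m$ a *Dini measure* if for each $g\in G$ there are a bounded Borel function $c_g$ and a Dini modulus $\omega_g$ such that
$$m(gA)=\int_Ae^{c_g}\,dm,\qquad \operatorname{osc}_Wc_g\le\omega_g(\ell(W))$$
for all Borel sets $A$ and all intervals $W$. Atoms are allowed. Lebesgue measure is a Dini measure, with $c_g=\log g'$.

**Theorem 2.1.** *If $G$ is locally $C^0$-non-discrete, then every Dini measure has a continuous positive density.*

The proof occupies §§2–5. Fix a Dini measure $m$. By minimality it has full support. Hence intervals of length bounded below have $m$-measure bounded below.

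Almost everywhere, $c_{gh}=c_g\circ h+c_h$. Define the *joint distortion*
$$\kappa(g,W)=\operatorname{osc}_W\log g'+\operatorname{osc}_Wc_g .$$
For each finite $S\subset G$ there is a Dini modulus $\omega_S$ with $\kappa(s,W)\le\omega_S(\ell(W))$ for all $s\in S$. The sequence $\omega_S(2^{-n})$ is monotone and summable, so
$$n\,\omega_S(2^{-n})\longrightarrow0. \tag{1}$$
For $s_1,\dots,s_L\in S$, the chain rule gives
$$\kappa(s_L\cdots s_1,W)\le\sum_{i=0}^{L-1}\omega_S\big(\ell(s_i\cdots s_1W)\big). \tag{2}$$
Since $\ell$ has mass $2$, Fubini's theorem gives, for every homeomorphism $u$,
$$\int_{S^1}\ell(uB^x_n)\,dx=2^{2-n}. \tag{3}$$
By (2), (3) and Jensen's inequality, any product $g$ of at most $L$ elements of $S$ satisfies
$$\int_{S^1}\kappa(g,B^x_n)\,dx\le L\,\omega_S(2^{2-n}). \tag{4}$$

A *gauge* is a bounded non-decreasing function $\theta\ge0$ with $\theta(t)\to0$ as $t\to0$.

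**Lemma 2.2.** *Let $Y$ be an interval, $\theta$ a gauge, and $(b_k)$ a bounded sequence in $L^\infty(Y,m)$. Suppose that $\operatorname{osc}_Wb_k\le\theta(\ell(W))+\varepsilon_k$ for all intervals $W\subset Y$, where $\varepsilon_k\to0$. Then a subsequence converges in $L^\infty(Y,m)$.*

*Proof.* For every $\delta>0$, $Y$ is a union of finitely many points and finitely many intervals of $\ell$-measure less than $\delta$. So $b_k$ lies within $\theta(\delta)+\varepsilon_k$ of a fixed bounded subset of a finite-dimensional space of step functions. Hence the sequence is totally bounded. ∎

Note also that if $m$ has no atoms in $Y$, then a function $b$ with $\operatorname{osc}_Wb\le\theta(\ell(W))$ for all $W\subset Y$ has a continuous representative.

## 3. Magnifying most small intervals

Let $C\ge1$, let $\alpha\in(0,1]$, and let $\theta$ be a gauge. An element $u\in G$ is a *magnification of $B=B(x,\rho)$ with bounds $(C,\alpha,\theta)$* if the following hold.

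- **(M1)** For all $y,z\in B$, we have $C^{-1}\le\rho\,u'(y)\le C$ and $|\log u'(y)-\log u'(z)|\le C(|y-z|/\rho)^\alpha$.
- **(M2)** For all intervals $W\subset B$, we have $\operatorname{osc}_Wc_u\le\theta(\ell(uW))$.

Condition (M2) is equivalent to $\operatorname{osc}_Wc_{u^{-1}}\le\theta(\ell(W))$ for all intervals $W\subset uB$.

**Lemma 3.1.** *There are a finite set $S_0\subset G$ containing $\mathrm{id}$, constants $n_0\ge3$, $C_0$, $\alpha$, and elements $E^x_n\in G$ ($x\in S^1$, $n\ge0$) with the following properties.*

1. *$E^x_0=\mathrm{id}$ and $E^x_{n+1}\in S_0E^x_n$.*
2. *$E^x_n$ depends only on the half-open dyadic interval of length $2^{-n}$ containing $x$.*
3. *For $n\ge n_0$, $E^x_n$ satisfies (M1) on $B^x_n$ with constants $C_0,\alpha$.*

*Proof.* By compactness, and by composing expanding elements, we find $S_0$ and $n_0$ such that on each interval of length at most $3\cdot2^{-n_0}$, some $s\in S_0$ has $s'\ge2$. Let $M=\max_{s\in S_0}\sup s'$. Let $\alpha$ be a common Hölder exponent of the functions $\log s'$, $s\in S_0$.

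For a dyadic interval $V$ of length $2^{-n}$, let $3V$ be the concentric interval three times as long. We define $E_V$ inductively, starting from $E_V=\mathrm{id}$ for $n\le n_0$. For $n\ge n_0$ we maintain the inequality
$$\sup_{3V}E_V'\le2^{n-n_0}. \tag{5}$$
Let $U$ be one of the two halves of $V$, so that $3U\subset3V$.

- If $\sup_{3U}E_V'\ge2^{n+1-n_0}/M$, put $E_U=E_V$.
- Otherwise put $E_U=sE_V$, where $s\in S_0$ has $s'\ge2$ on $E_V(3V)$. Such an $s$ exists by (5).

In both cases (5) holds for $U$. Put $E^x_n=E_V$ for $x\in V$, and note that $B^x_n\subset3V$.

For $y,z\in3V$, the chain rule and (5) give
$$|\log E_V'(y)-\log E_V'(z)|\le C\sum_{j<n}(2^j|y-z|)^\alpha\le C'(2^n|y-z|)^\alpha .$$
It remains to bound $2^{-n}(E^x_n)'(x)$ from below. This quantity does not decrease in a step of the second kind. After a step of the first kind, it exceeds a fixed positive constant, by the distortion estimate just proved. ∎

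**Lemma 3.2.** *For every $\eta>0$ there are a gauge $\theta$ and Borel sets $X_n$ ($n\ge n_0$), with $|X_n|\ge1-\eta$, such that for all $x\in X_n$ the element $E^x_n$ is a magnification of $B^x_n$ with bounds $(C_0,\alpha,\theta)$. If $m=\mathrm{Leb}$, one may take $X_n=S^1$.*

*Proof.* For $m=\mathrm{Leb}$, (M2) follows from (M1). In general, let $\omega=\omega_{S_0}$, and for $1\le i\le n$ put
$$a_{n,i}(x)=\omega\big(\ell(E^x_{n-i}B^x_n)\big).$$
The map $x\mapsto E^x_{n-i}$ takes at most $2^{n-i}$ values. Summing (3) over these values and applying Jensen's inequality gives
$$\int a_{n,i}(x)\,dx\le\omega(2^{2-i}).$$
Choose positive weights $\tau_i\uparrow\infty$ with $\Sigma:=\sum_i\tau_i\,\omega(2^{2-i})<\infty$, and set
$$X_n=\Big\{x:\ \sum_{i=1}^n\tau_i\,a_{n,i}(x)\le\Sigma/\eta\Big\}.$$
By Markov's inequality, $|X_n|\ge1-\eta$.

Choose $K\ge1$ with $\ell(s^{-1}A)\le K\ell(A)$ for all $s\in S_0$ and all Borel sets $A$. Let $x\in X_n$, let $W\subset B^x_n$ be an interval, and put $t=\ell(E^x_nW)$. In (2), separate the last $k$ terms from the others. This gives
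$$\kappa(E^x_n,W)\le\inf_{k\ge0}\Big(k\,\omega(K^kt)+\frac{\Sigma}{\eta\,\tau_{k+1}}\Big)=:\theta(t),$$
and $\theta$ is a gauge. ∎

## 4. Shortening words

Call the pair $(G,m)$ *non-discrete* if there are an interval $I$ and elements $g_k\in G\setminus\{\mathrm{id}\}$ such that
$$g_k\to\mathrm{id}\ \text{ in }C^1(I),\qquad c_{g_k}\to0\ \text{ in }L^\infty(I,m).$$
Otherwise call it *discrete*. For $m=\mathrm{Leb}$, non-discreteness of the pair is local $C^1$-non-discreteness of $G$.

**Lemma 4.1.** *Suppose that $(G,m)$ is discrete, and let $(X_n)$ be as in Lemma 3.2. There are $\varepsilon>0$ and a finite symmetric set $S\subset G$ with the following property. If $g\in G$, $n,n'\ge n_0$, and*
$$x\in X_n,\qquad gx\in X_{n'},\qquad \tfrac18\le2^{n'-n}g'(x)\le\tfrac12,\qquad\kappa(g,B^x_n)\le\varepsilon, \tag{6}$$
*then $g$ is a product of at most $n+n'+1$ elements of $S$.*

*Proof.* For $\varepsilon\le1/2$, let $F_\varepsilon$ be the set of all elements
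$$R=E^{gx}_{n'}\;g\;(E^x_n)^{-1}$$
arising from data that satisfy (6). It suffices to show that some $F_\varepsilon$ is finite. We can then take for $S$ the set $S_0\cup F_\varepsilon$ together with its inverses.

In the following estimates, $C$ is independent of $R$ and $\varepsilon$. By (6), $gB^x_n\subset B^{gx}_{n'}$. The interval $Y_R=E^x_nB^x_n$ has length at least $1/C$. On it, (M1) and (M2) give
$$C^{-1}\le R'\le C,\qquad|\log R'(y)-\log R'(z)|\le C|y-z|^\alpha+\varepsilon,$$
$$\operatorname{osc}_Wc_R\le\theta(\ell(W))+\varepsilon+\theta(\ell(RW))\qquad(W\subset Y_R).$$
Both $m(Y_R)$ and $m(RY_R)$ are bounded below, and $c_R$ has bounded oscillation on $Y_R$. Hence $|c_R|\le C$ almost everywhere on $Y_R$. In particular $\ell(RW)\le C\ell(W)$.

Suppose that every $F_\varepsilon$ is infinite, and choose pairwise distinct $R_k\in F_{1/k}$. After passing to a subsequence, all the intervals $Y_{R_k}$ contain a fixed interval $Y$. By the Arzelà–Ascoli argument and Lemma 2.2, we may further assume that $R_k$ converges in $C^1(Y)$ to a map $R_\infty$ with positive derivative, and that $c_{R_k}$ converges in $L^\infty(Y,m)$.

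On a small interval compactly contained in $R_\infty Y$, the non-trivial elements $R_{k+1}R_k^{-1}$ then tend to the identity in $C^1$, and
$$c_{R_{k+1}R_k^{-1}}=(c_{R_{k+1}}-c_{R_k})\circ R_k^{-1}\longrightarrow0 .$$
This contradicts discreteness. ∎

**Proposition 4.2.** *If $G$ is locally $C^1$-non-discrete, then $(G,m)$ is non-discrete.*

*Proof.* Let $g_k\ne\mathrm{id}$ tend to the identity in $C^1(I)$. The set
$$P=\{g\in G:\ \tfrac12\le g'\le2\text{ on }I\}$$
is infinite. Indeed, either infinitely many $g_k$ are distinct, or some $g_k$ is the identity on $I$, in which case its powers are distinct elements of $P$.

Suppose that $(G,m)$ is discrete. Apply Lemma 3.2 with $\eta=|I|/6$, and let $\varepsilon$ and $S$ be given by Lemma 4.1. For $g\in P$ and $n\ge n_0+2$, the set
$$\{x\in I\cap X_n:\ gx\in X_{n-2}\}$$
has measure at least $|I|-3\eta=|I|/2$. Its points satisfy the first three conditions of (6) with $n'=n-2$. Therefore
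$$\int\kappa(g,B^x_n)\,dx<\frac{\varepsilon|I|}2\quad\Longrightarrow\quad g\text{ is a product of at most }2n-1\text{ elements of }S. \tag{7}$$

For fixed $g$, this integral tends to $0$ as $n\to\infty$, by (4) applied to the set $\{g\}$. So $P\subset\langle S\rangle$.

Now let $g\in P$ have word length $L$ with respect to $S$, and take $n=\lfloor L/3\rfloor$. By (4), the integral is at most $L\,\omega_S(2^{2-n})$, which tends to $0$ as $L\to\infty$ by (1). If $L$ is large, (7) gives $L\le2n-1<L$, which is absurd. So the word lengths of the elements of $P$ are bounded. Thus $P$ is finite, a contradiction. ∎

**Proposition 4.3.** *If $G$ is locally $C^0$-non-discrete, then it is locally $C^1$-non-discrete.*

*Proof.* In this proof $m=\mathrm{Leb}$ and $X_n=S^1$. Suppose that $G$ is locally $C^1$-discrete, and take $\varepsilon$ and $S$ from Lemma 4.1. For any $g$ and $x$, condition (6) holds with suitable large $n,n'$. So $S$ generates $G$. We may take $\omega_S(t)=Ht^\beta$ for some $H,\beta>0$.

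Let $g$ have large word length $L$, and put $n=\lfloor L/4\rfloor$. By (4) and $\int g'=1$, outside a set of measure at most
$$\delta_L=\varepsilon^{-1}L\,\omega_S(2^{2-n})+2^{n_0+2-n}$$
we have $\kappa(g,B^x_n)\le\varepsilon$ and $g'(x)\le2^{n-n_0-2}$. For such $x$, choose $n'$ with $\frac14<2^{n'-n}g'(x)\le\frac12$. Then $n'\ge n_0$, so Lemma 4.1 gives $L\le n+n'+1$. Hence $g'(x)\le2^{n-n'-1}\le2^{-L/2}$. We have shown that
$$\big|\{x:g'(x)>2^{-L/2}\}\big|\le\delta_L,\qquad\text{where }\sum_L\delta_L<\infty. \tag{8}$$

Fix an interval $I$. Write any $g\in G$ as a shortest word $s_L\cdots s_1$. Then $u_i=s_i\cdots s_1$ has word length $i$. Apply (8) to all $u_i$ with $i\ge L_0$, where $\sum_{i\ge L_0}\delta_i<|I|/3$. We obtain a point $x$ in the middle third of $I$ such that
$$u_i'(x)\le D\,2^{-i/2}\qquad(0\le i\le L),$$
with $D$ independent of $g$.

Choose $\rho<|I|/4$, independently of $g$, with $\sum_{i\ge0}\omega_S(4eD\rho\,2^{-i/2})\le1$. Induction on $i$, using (2), gives $\kappa(u_i,B(x,\rho))\le1$ for all $i\le L$. So $g$ maps the interval $B(x,\rho)\subset I$ to an interval of length at most $2eD\rho\,2^{-L/2}$.

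Consequently, a sequence of non-trivial elements converging uniformly to the identity on $I$ has bounded word length. One of its terms is then the identity on $I$, which contradicts local $C^1$-discreteness. ∎

## 5. Proof of Theorem 2.1

### A criterion for a continuous density

**Lemma 5.1.** *Suppose that there are bounds $(C,\alpha,\theta)$ with the following property. For every $\varepsilon>0$ there are $g\in G$ and an interval $B=B(x,\rho)$, admitting a magnification with these bounds, such that*
$$0<t:=\frac{|gx-x|}{\rho}\le\varepsilon,\qquad\sup_B|g'-1|+\operatorname{osc}_Bc_g\le\varepsilon t.$$
*Then $m$ has a continuous positive density.*

*Proof.* Take such data $g_k$, $B_k=B(x_k,\rho_k)$ for $\varepsilon=1/k$, with magnifications $u_k$. For $s\in(-1,1)$ put $A_k(s)=x_k+\rho_ks$. Let $\mu_k$ be the probability measure on $(-1,1)$ given by $\mu_k(E)=m(A_kE)/m(B_k)$.

By (M1), a subsequence of $\phi_k=u_k\circ A_k$ converges in $C^1$ to an embedding $\phi$ with positive derivative. The measure $(\phi_k)_*\mu_k$ equals $e^{b_k}m$ on $u_kB_k$, where
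$$b_k=c_{u_k^{-1}}-\log m(B_k).$$
By (M2), $\operatorname{osc}_Wb_k\le\theta(\ell(W))$. Since $\int_{u_kB_k}e^{b_k}dm=1$ and $m(u_kB_k)$ is bounded below, the $b_k$ are uniformly bounded.

Put $J=\phi((-\frac12,\frac12))$. By Lemma 2.2 we may assume that $b_k\to b$ in $L^\infty(J,m)$, and then $\operatorname{osc}_Wb\le\theta(\ell(W))$. Thus, against continuous functions compactly supported in $(-\frac12,\frac12)$, the measures $\mu_k$ converge to the non-zero measure $\mu$ determined by
$$\phi_*\mu=e^b\,m|_J. \tag{9}$$

Next we identify $\mu$. Let $t_k=(g_kx_k-x_k)/\rho_k$, taken with its sign. By hypothesis there are constants $a_k$ such that, uniformly,
$$A_k^{-1}g_kA_k(s)=s+t_k+o(t_k),\qquad c_{g_k}=a_k+o(t_k)\ \text{ a.e. on }B_k .$$
Let $\psi\in C_c^\infty(-\frac12,\frac12)$. Apply the change of variables $\int\Psi\,dm=\int(\Psi\circ g_k)\,e^{c_{g_k}}dm$ to $\Psi=\psi\circ A_k^{-1}$. It gives
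$$e^{-a_k}\int\psi\,d\mu_k=\int\psi\,d\mu_k+t_k\int\psi'\,d\mu_k+o(t_k).$$
Taking one $\psi$ with $\int\psi\,d\mu>0$, we see that $(e^{-a_k}-1)/t_k$ has a finite limit $a$. It follows that $\int\psi'\,d\mu=a\int\psi\,d\mu$ for every $\psi$. Hence $\mu$ is a positive multiple of $e^{-as}\,ds$.

By (9), $m$ has no atoms in $J$. So $b$ is continuous, and $m$ has a continuous positive density on $J$. The intervals $gJ$, $g\in G$, cover the circle. Therefore $m$ has no atoms at all, and every $c_g$ is continuous. The formula $m(gA)=\int_Ae^{c_g}dm$ now gives a continuous positive density on every $gJ$. ∎

We verify the criterion separately according to whether $G$ has non-hyperbolic fixed points.

### When there is a non-hyperbolic fixed point

**Lemma 5.2.** *If some $g\in G\setminus\{\mathrm{id}\}$ has a fixed point with derivative $1$, then $m$ has a continuous positive density.*

*Proof.* Write $g(x)=x+\xi(x)$, using the lift that has fixed points. Let $\beta\in(0,1]$ be a Hölder exponent of $g'$, and put $\gamma=\beta/4$.

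We claim that there are points $z$ for which $\delta:=|\xi(z)|$ is positive and arbitrarily small, and $|\xi'(z)|\le\delta^\gamma$. If $\{\xi\ne0\}$ has infinitely many components in $S^1$, take the points where $|\xi|$ is maximal in short components. Otherwise some component has an endpoint $a$ with $\xi(a)=\xi'(a)=0$, so that $|\xi(x)|\le C|x-a|^{1+\beta}$. If $|\xi'|>|\xi|^\gamma$ held at all points of that component near $a$, integration would give $|\xi(x)|^{1-\gamma}\ge(1-\gamma)|x-a|$. This is impossible because $(1+\beta)(1-\gamma)>1$. The claim follows.

Take such a point $z$, and choose $j$ with $2^{-j}\le\delta^{1-\gamma/2}<2^{1-j}$. On $B^z_j$ we have $\xi'=O(\delta^\gamma)$, and hence
$$|\xi|=\delta\,\big(1+O(\delta^{\gamma/2})\big).$$
Put $q=E^z_j\,g\,(E^z_j)^{-1}$ and $Y=E^z_j(B^z_{j+1})$. By (M1), $|Y|\ge1/C_0$. Also by (M1), uniformly for $y\in Y$ as $\delta\to0$,
$$|qy-y|\asymp\delta^{\gamma/2},\qquad q'(y)\to1. \tag{10}$$
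The element $q$ is a product of $2j+1$ elements of the fixed set $S=S_0\cup S_0^{-1}\cup\{g\}$.

Apply Lemma 3.2 with $\eta=1/(4C_0)$. Fix a large number $N$, and choose $n$ with $2^{-n}\le N\delta^{\gamma/2}<2^{1-n}$. As $\delta\to0$, we have $n\to\infty$ and $j=O(n)$. By (4) and (1),
$$\int\kappa(q,B^y_n)\,dy\longrightarrow0 .$$
The middle half of $Y$ meets $X_n$ in a set of measure at least $1/(4C_0)$. So we can choose $y$ in this set, depending on $\delta$, with $\kappa(q,B^y_n)\to0$. For small $\delta$, $B^y_n\subset Y$.

By (10), $2^n|qy-y|\asymp1/N$, with constants independent of $N$ and $\delta$. Taking first $N$ large and then $\delta$ small, the element $q$ and the interval $B^y_n$ satisfy the hypothesis of Lemma 5.1. ∎

### When all fixed points are hyperbolic

The next lemma does not use any assumption on fixed points.

**Lemma 5.3.** *There is $f\in G$ with a fixed point $p$ such that $\lambda=f'(p)<1$ and the following holds. For each $x$ in the orbit $Gp$ there is $\rho_0>0$ such that the intervals $B(x,\rho_0\lambda^n)$, $n\ge0$, have magnifications with bounds independent of $n$.*

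*Proof.* Apply Lemma 3.2 with $\eta=1/2$. Since $\int m(B^x_n)\,dx=2^{1-n}$, there is $x_n\in X_n$ with $m(B^{x_n}_n)\le2^{3-n}$. Along a subsequence, $x_n\to x_\infty$, and the intervals $E^{x_n}_nB^{x_n}_n$ contain the closure of a fixed interval $J$.

Put $v_n=(E^{x_n}_n)^{-1}$. Uniformly on $J$, we have $v_n\to x_\infty$ and $v_n'\to0$. Moreover $c_{v_n}$ has bounded oscillation on $J$ and $m(v_nJ)\to0$. Hence $\operatorname{ess\,sup}_Jc_{v_n}\to-\infty$.

Choose $v\in G$ with $vx_\infty\in J$. For large $n$ in the subsequence, $f=vv_n$ satisfies
$$f(\bar J)\subset J,\qquad f'\le\tfrac12\ \text{ on }J,\qquad e^{c_f}\le\tfrac12\ \text{ a.e. on }J .$$
Let $p$ be its fixed point in $J$. For intervals $W\subset J$ we have $|f^iW|\le2^{-i}|W|$ and $\ell(f^iW)\le2^{-i}\ell(W)$.

Let $x=wp$ with $w\in G$, and put $w_n=wf^n$. By the chain rule, the functions $\log w_n'$ have uniformly bounded Hölder seminorms on $J$, so $w_n'\asymp\lambda^n$ on $J$. By (2),
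$$\operatorname{osc}_Wc_{w_n}\le\sum_{i\ge0}\omega_{\{f,w\}}\big(2^{-i}\ell(W)\big)\qquad(W\subset J).$$
By the Dini condition, the right side is bounded and tends to $0$ with $\ell(W)$. For small $\rho_0$ we have $B(x,\rho_0\lambda^n)\subset w_nJ$ for all $n$, and the $w_n^{-1}$ are the required magnifications. ∎

*Proof of Theorem 2.1.* By Lemma 5.2, we may assume that no non-trivial element of $G$ has a fixed point with derivative $1$. By Propositions 4.3 and 4.2, the pair $(G,m)$ is non-discrete. Let $I$ and $(g_k)$ witness this.

Take $f$ and $p$ from Lemma 5.3. By minimality, some conjugate $f_1$ of $f$ has an attracting fixed point $p_1\in I\cap Gp$. Choose another point $p_2\in I\cap Gp$ in its basin of attraction.

Suppose that $g\in G$ fixes both $p_1$ and $p_2$. The commutator $[g,f_1]$ fixes $p_1$ with derivative $1$, so it is trivial. Therefore $g$ fixes all the points $f_1^n(p_2)$, which accumulate at $p_1$. This gives $g'(p_1)=1$, so $g=\mathrm{id}$.

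After passing to a subsequence, there is therefore a point $x\in\{p_1,p_2\}$ moved by every $g_k$. Let $\rho_0$ be given by Lemma 5.3 for $x$, and fix $\varepsilon>0$. For large $k$, choose $n_k$ with
$$\lambda\varepsilon<\frac{|g_kx-x|}{\rho_0\lambda^{n_k}}\le\varepsilon .$$
The intervals $B_k=B(x,\rho_0\lambda^{n_k})$ shrink to $x\in I$. Hence, for large $k$,
$$\sup_{B_k}|g_k'-1|+\operatorname{osc}_{B_k}c_{g_k}\le\lambda\varepsilon^2 .$$
Lemma 5.1 now applies. ∎

## 6. Proofs of Theorems A and B and Corollary C

We use four known results.

- **(F1)** A countable subgroup of $\mathrm{Diff}^1$ that preserves no probability measure contains an element with a hyperbolic fixed point [DKN].
- **(F2)** A locally $C^0$-non-discrete subgroup of $\mathrm{Diff}^\omega$ has no exceptional minimal set. It is therefore minimal or has a finite orbit [M, Proposition 3.2].
- **(F3)** A $C^r$ germ $f$ on $(\mathbb R,0)$ with $\lambda=f'(0)\in(0,1)$ is $C^r$-conjugate to $x\mapsto\lambda x$. This is the Koenigs–Sternberg theorem [S]. The conjugacy is $\lim\lambda^{-n}f^n$. For finite $r>1$, integer or not, its logarithmic derivative $\sum_i\log(f'/\lambda)\circ f^i$ converges geometrically in $C^{r-1}$.
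- **(F4)** If two actions $\sigma_1,\sigma_2$ have the same integral bounded Euler class and $\sigma_1$ is minimal, then there is a continuous monotone map $\pi$ of degree one with $\pi\circ\sigma_2(\gamma)=\sigma_1(\gamma)\circ\pi$ for all $\gamma$ [G].

**Lemma 6.1.** *For a minimal group $G\subset\mathrm{Diff}^{1+}$, (H2) implies (H1).*

*Proof.* We must show that $G$ is expanding. An invariant probability measure would have full support and no atoms. It would conjugate $G$ to a group of rotations, which is abelian. So there is no invariant probability measure. By weak compactness, the same is true of some finitely generated subgroup. By (F1) and minimality, some $f\in G$ has a fixed point $p\in I$ with $\lambda=f'(p)<1$.

Choose an interval $J\ni p$ with $\bar J\subset I$ and $f'<1$ on $\bar J$. Choose $w\in G$ with $wp\in J\setminus\{p\}$. For large $N$, the maps $f^N$ and $wf^N$ send $\bar J$ to disjoint subsets of $J$, with derivatives at most $1/2$. Their limit Cantor set is uncountable, so it contains a point $z$ moved by every $g_k$.

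Let $v_n$ be the composition of $n$ of these two maps for which $z\in J_n:=v_nJ$. The $v_n$ have uniformly bounded distortion on $J$. Also $|J_n|\to0$ and $|J_{n+1}|\ge a|J_n|$ for some $a>0$.

Fix $x\in J$ and $\varepsilon\in(0,1/4)$. For large $k$, choose $n=n(k)$ with
$$a\varepsilon|J_n|\le|g_kz-z|\le\varepsilon|J_n| .$$
Then $n(k)\to\infty$. Since $g_k'\to1$, for large $k$ the displacement $g_ky-y$ has constant sign on $3J_n$, and its modulus lies between $a\varepsilon|J_n|/2$ and $2\varepsilon|J_n|$.

So some power $g_k^j$ with $|j|\le2/(a\varepsilon)$ moves $v_nx$ to within $2\varepsilon|J_n|$ of $v_np$, with all intermediate points in $J_n$. For large $k$ we have $(g_k^j)'(v_nx)\ge1/2$. Hence $u=v_n^{-1}g_k^jv_n$ satisfies
$$|ux-p|\le C\varepsilon,\qquad u'(x)\ge1/C,$$
with $C$ independent of $\varepsilon$.

For any $i$, a sufficiently small $\varepsilon$ now gives $(f^{-i}u)'(x)\ge\lambda^{-i}/(2C)$. Thus $\sup_{g\in G}g'(x)=\infty$ for all $x\in J$. By minimality, the same holds for all $x\in S^1$. ∎

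*Proof of Theorem B.* By Lemma 6.1 we may assume (H1). Put $m=\pi_*\mathrm{Leb}$. Since $\pi^{-1}(gA)=\tilde g(\pi^{-1}A)$, we have
$$m(gA)=\int_{\pi^{-1}A}\tilde g'(y)\,dy .$$
So $c_g$ exists and is bounded. On an interval $W$, it lies almost everywhere between the infimum and the supremum of $\log\tilde g'$ on $\pi^{-1}W$, which is an interval of length $m(W)$. Thus $m$ is a Dini measure.

By Theorem 2.1, $m$ has a continuous positive density. Hence $\pi$ is injective, and $\pi^{-1}$ is a primitive of this density. So $\pi$ is a $C^1$ diffeomorphism.

Suppose now that all the maps $g$ and $\tilde g$ are $C^r$. Take $f$, $p$ and $\lambda$ from Lemma 5.3. Then $\tilde f$ has the same multiplier $\lambda$ at $\pi^{-1}(p)$. In the $C^r$ linearising charts given by (F3), $\pi$ becomes a $C^1$ germ $H$ with $H(\lambda x)=\lambda H(x)$. Therefore
$$H(x)=\lim_{n\to\infty}\lambda^{-n}H(\lambda^nx)=H'(0)\,x .$$
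So $\pi^{-1}$ is $C^r$ near $p$. By equivariance and minimality, it is $C^r$ everywhere. ∎

*Proof of Theorem A.* By (F2), $G$ is minimal. Non-trivial analytic diffeomorphisms have finitely many fixed points, so (H2) holds. Apply Theorem B to $\pi=h$, after precomposing $h$ with a reflection if it reverses orientation. ∎

*Proof of Corollary C.* Apply Theorem B to the map $\pi$ given by (F4). The Godbillon–Vey class is invariant under orientation-preserving $C^2$ conjugacy. ∎

## 7. Sharpness: proof of Theorem D

On $\mathbb{RP}^1\cong S^1$ we use the metric $d(x,y)=|\sin\angle(x,y)|$, which is bi-Lipschitz equivalent to the usual one. For a rational point $v=[a:b]$, with $a,b$ coprime integers, put $q_v=2\sqrt{a^2+b^2}$. There are $O(T^2)$ rational points with $q_v\le T$, and $d(v,w)\ge4/(q_vq_w)$ for $v\ne w$.

Let $\chi(t)=\min\{1,\max\{0,t-10\}\}$, with $\chi(\infty)=1$. Define
$$\Phi_v(x)=\chi\Big(\frac{-\log d(x,v)}{\log q_v}\Big),\qquad\Phi=\sum_v\Phi_v .$$
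The function $\Phi_v$ vanishes where $d(x,v)\ge q_v^{-10}$ and equals $1$ where $d(x,v)\le q_v^{-11}$. Its Lipschitz constant is $O(q_v^{11})$. In particular $\Phi$ is integrable. The separation of rational points gives
$$\Phi_v(x)\Phi_w(x)\ne0,\quad v\ne w,\quad q_v\le q_w\qquad\Longrightarrow\qquad\log q_w\ge9\log q_v. \tag{11}$$

Let $m$ be the probability measure proportional to $e^{-\Phi}dx$. Let $\pi$ be an orientation-preserving homeomorphism with $\pi_*\mathrm{Leb}=m$.

**The map $\pi$ is nowhere Lipschitz.** Choosing rational points successively, we find in every interval and for every $N$ a subinterval on which $\Phi\ge N$. So $\pi$ is not Lipschitz on any interval.

**The map $\pi$ is Hölder.** Let $W$ be an interval of small length $t$. By (11), the terms with $q_v\le1/t$ contribute $O(\log\log(1/t))$ to $\Phi$ at each point. The other terms have total integral $O(t^8)$. So the mean of $\Phi$ on $W$ is $O(\log\log(1/t))$. Jensen's inequality gives $m(W)\ge t^2$ for small $t$. Thus $\pi$ is $\frac12$-Hölder.

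**The conjugated maps are $C^1$.** Fix $g\in\mathrm{PSL}_2(\mathbb Q)$; constants may now depend on $g$. We have $q_{gv}\asymp q_v$ and $d(gx,gv)\asymp d(x,v)$. So the function $\Delta_v=\Phi_{gv}\circ g-\Phi_v$ satisfies
$$|\Delta_v|\le\frac{C}{\log q_v},\qquad\operatorname{Lip}(\Delta_v)\le Cq_v^{11}.$$
If $\Delta_v(x)\ne0$, then $\Phi_v(x)\ne0$ or $\Phi_{gv}(gx)\ne0$. Applying (11) at $x$ and at $gx$ gives
$$\sum_{q_v>T}|\Delta_v(x)|\le\frac{C}{\log T}\qquad(T\ge2).$$
Hence $\Delta=\sum_v\Delta_v$ converges uniformly, equals $\Phi\circ g-\Phi$ almost everywhere, and satisfies
$$|\Delta(x)-\Delta(y)|\le CT^{13}d(x,y)+\frac{C}{\log T}.$$
Taking $T=d(x,y)^{-1/14}$ shows that $\Delta$ has modulus of continuity $O(1/\log(1/t))$.

Finally, $m(gA)=\int_Ag'e^{-\Delta}\,dm$. So $\pi^{-1}g\pi$ is a $C^1$ diffeomorphism with derivative $(g'e^{-\Delta})\circ\pi$. Since $\pi$ is Hölder, this derivative also has modulus of continuity $O(1/\log(1/t))$. ∎
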